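\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\thesection}{\Alph{section}}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{con}[equation]{Conjecture}
\newtheorem{ex}[equation]{Example}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}
\def\ccO{\mathcal{O}}
\def\ccG{\mathcal{G}}
\def\ud{\mathrm{d}}
\def\uD{\mathrm{D}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}

\title{Foliations with small singular locus\\ on Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A holomorphic foliation of rank $r$ on projective space is singular along a set of dimension at least $r-1$. This is a classical consequence of the vanishing theorem of Bott. On other Fano manifolds the bound fails for fibrations. That there are no further exceptions was known for foliations of codimension one (Druel, Pereira, Pym and Touzet) and among foliations without singularities (Druel).

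We prove it in general. If a foliation of rank $r$ on a weak Fano manifold has singular locus of dimension at most $r-2$, then it is given by a flat morphism onto a smooth projective variety, with normal and irreducible fibres. The bound is sharp for every rank and codimension.

The main tool is valid on any projective manifold. If the singular locus is that small, then the Bott connection stays bounded near it, and Bott's vanishing holds also on subvarieties which pass through the singular points.

\medskip
\noindent\textbf{keywords:} holomorphic foliation, Fano manifold, Bott connection, rational curve.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{State of art}

This article is about the size of the singular locus of a holomorphic foliation on a Fano or weak Fano manifold\footnote{A projective manifold $X$ is \textbf{Fano} if $-K_X$ is ample, and \textbf{weak Fano} if $-K_X$ is nef and big.}.
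Throughout, $X$ is a complex projective manifold of dimension $n$ and $F\subset TX$ is a foliation of rank $r$ and codimension $q=n-r$, where $0<r<n$ (see \S\ref{sec_foliations} for the definitions).

\subsubsection{Bott's bound}

The following theorem goes back to Bott \cite{bott} and Baum and Bott \cite{baumbott}:

\begin{theo}\label{thm_bott}
If the determinant of $TX/F$ is ample, then $\dim\Sing F\ge r-1$.
\end{theo}

The assumption is automatic on $\P^n$, and more generally on Fano manifolds with $b_2=1$. If $b_2>1$, the conclusion may fail, because $X$ may be fibred over another manifold with few or no critical points. The problem is whether fibrations are the only source of small singular loci.

\subsubsection{Regular foliations}

The extreme case, when the singular locus is empty, is the subject of a conjecture of Touzet (see \cite{druel}):

\begin{con}[Touzet]\label{con_touzet}
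A foliation without singular points on a rationally connected projective manifold has algebraic leaves.
\end{con}

Druel \cite{druel} confirmed it for weak Fano manifolds:

\begin{theo}\label{thm_druel}
If $X$ is weak Fano and $\Sing F=\emptyset$, then $F$ is given by the fibres of a smooth morphism onto a projective manifold.
\end{theo}

\subsubsection{Foliations of codimension one}

Singular foliations appear naturally in Poisson geometry. For their proof of Bondal's conjecture on Poisson structures in dimension five, Druel, Pereira, Pym and Touzet solved the problem for $q=1$ \cite[Thm~1.4]{dppt}:

\begin{theo}\label{thm_dppt}
If $X$ is weak Fano, $q=1$ and $\codim\Sing F\ge 3$, then $F$ is given by a morphism $X\to\P^1$ with irreducible fibres.
\end{theo}

Their argument relies twice on the fact that the conormal sheaf of $F$ is a line bundle. Firstly, cohomology classes with values in a locally free sheaf extend across small sets. Secondly, the normal line bundle has positive degree on every rational curve not tangent to $F$. For $q>1$ the conormal sheaf is only reflexive, and neither of the two arguments applies.

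\subsection{Topics of the article}

We solve the problem for all ranks and codimensions.

\begin{theo}\label{thm_main}
Let $X$ be a weak Fano manifold and let $F$ be a foliation of rank $r$ and codimension $q$ on $X$. Assume that
\[
\dim\Sing F\le r-2,\quad\text{or equivalently}\quad \codim\Sing F\ge q+2 .
\]
Then there exists a flat morphism $\pi\colon X\to T$ onto a smooth projective variety of dimension $q$ such that:
\begin{enumerate}
\item $F=\ker\uD\pi$ and $\Sing F$ is the set of critical points of $\pi$;
\item every fibre of $\pi$ is reduced, irreducible and normal.
\end{enumerate}
\end{theo}

Theorems~\ref{thm_druel} and~\ref{thm_dppt} are special cases. In particular Bott's bound $\dim\Sing F\ge r-1$ holds for every foliation with a non-algebraic leaf on a weak Fano manifold. The number $r-2$ cannot be increased for any $r$ and $q$ (see \S\ref{sec_assumptions}). We also obtain a gap in the possible dimensions:

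\begin{cor}\label{cor_gap}
The singular locus of any foliation on a weak Fano manifold is either empty or of dimension at least $\min(r,q)-1$. In particular, if it is finite and non-empty, then $r=1$ or $q=1$.
\end{cor}

The main new ingredient is the following version of Bott's vanishing. It needs no assumption on $K_X$, and the subvariety is allowed to meet the singular locus.

\begin{theo}\label{thm_vanishing}
Let $F$ be a foliation of rank $r$ on a projective manifold $X$ with $\dim\Sing F\le r-2$, and let $L=\det(TX/F)$. Let $W\subset X$ be an irreducible closed subvariety of dimension $w$, not contained in $\Sing F$. If $T_xW\cap F_x\ne0$ for a general $x\in W$, then
\[
L^w\cdot W=0 .
\]
\end{theo}

\medskip

Section~\ref{sec_notation} fixes the notation and recalls standard facts.

In Section~\ref{sec_bott} we prove Theorem~\ref{thm_vanishing}. It rests on a dimension count, which shows that the Bott connection is locally bounded.

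In Section~\ref{sec_curves} we deform rational curves along the leaves and conclude that $L$ is nef. To prove nefness first, and then to use the morphism defined by $L$, is the strategy of \cite{druel} and \cite{dppt}.

In Section~\ref{sec_fibration} we construct $\pi$ and describe its base and fibres.

Finally, Section~\ref{sec_comments} contains examples and an application to Poisson structures.

\subsection{Open problems}

\subsubsection*{Rationally connected manifolds?}

Does Theorem~\ref{thm_main} hold for every rationally connected $X$? This would imply Conjecture~\ref{con_touzet}. Our proof does not reach this case, since it uses both the cone theorem and the nefness of $-K_X$.

\subsubsection*{A local version?}

In the situation of Theorem~\ref{thm_main} the foliation has $q$ holomorphic first integrals near each singular point. We do not know whether this holds for every germ of foliation whose singular locus has codimension at least $q+2$. If the conormal sheaf is free, it follows from a theorem of Malgrange \cite{malgrange}.

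\section{Notation and elementary properties}\label{sec_notation}

All varieties are defined over $\C$. The empty set has dimension $-1$.

\subsection{Foliations}\label{sec_foliations}

A \textbf{foliation} is a saturated subsheaf $F\subset TX$ closed under the Lie bracket. Its \textbf{singular locus} $S=\Sing F$ is the set of points where $TX/F$ is not locally free, and we put $U:=X\setminus S$. By $N^*\subset\Omega^1_X$ we denote the \textbf{conormal sheaf}, i.e.\ the annihilator of $F$. The \textbf{normal line bundle} is
\[
L:=\det(TX/F),\quad\text{so that}\quad \det F=-K_X-L .
\]
The inclusion of $N^*$ gives a map $\eta\colon L^{-1}\to\Omega^q_X$ which does not vanish on $U$.

We fix a cover of $X$ by affine open sets $M_i$ on which $L$ is trivial, with transition functions $g_{ij}$. Then $\eta$ is a collection of $q$-forms $\eta_i$ on $M_i$ with $\eta_i=g_{ij}\eta_j$.

In a small analytic neighbourhood of a point of $U$, the foliation is the kernel of the derivative of a submersion $g$ to $\C^q$ with connected fibres. These fibres are the \textbf{plaques}.

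From now on, until the end of Section~\ref{sec_fibration}, we assume:
\begin{itemize}
\item[($\star$)] $\dim S\le r-2$, that is $\codim S\ge q+2$.
\end{itemize}

\subsection{The Bott connection}\label{sec_connection}

By integrability, locally on $M_i\cap U$ we have $\ud\eta_i=\beta\wedge\eta_i$ for some $1$-form $\beta$. The restriction of $\beta$ to $F$ is a well defined linear form
\[
\alpha_i\colon F|_{M_i\cap U}\longrightarrow\ccO,
\]
because the contraction of $\ud\eta_i$ with $v\in F$ equals $\alpha_i(v)\,\eta_i$. Differentiating $\eta_i=g_{ij}\eta_j$ we get
\begin{equation}\label{eq_connection}
\alpha_i-\alpha_j=\frac{\ud g_{ij}}{g_{ij}}\Big|_F .
\end{equation}
The collection $(\alpha_i)$ is \textbf{the Bott connection} on $L$.

Let $c\in H^1(X,\Omega^1_X)$ be the class of the cocycle $\ud g_{ij}/g_{ij}$. Up to a non-zero constant it is the first Chern class of $L$. Part (i) of the next lemma is due to Bott, and part (ii) to Druel (see \cite[\S2.2]{dppt}).

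\begin{lem}\label{lem_classical}
\hfill
\begin{enumerate}
\item $c^{q+1}=0$ in $H^{q+1}(X,\Omega_X^{q+1})$.
\item $c^q$ is in the image of $\eta\colon H^q(X,L^{-1})\to H^q(X,\Omega^q_X)$.
\end{enumerate}
\end{lem}

\begin{proof}
After refining the cover of $U$, extend each $\alpha_i$ to a $1$-form $\beta_i$. By \eqref{eq_connection} the cocycle $\ud g_{ij}/g_{ij}-\beta_i+\beta_j$ has values in $N^*$, so $c|_U$ comes from $H^1(U,N^*)$. On $U$ we have $\bigwedge^{q+1}N^*=0$ and $\bigwedge^qN^*=L^{-1}$, hence both claims hold on $U$.

By ($\star$), the local cohomology with supports in $S$ of a locally free sheaf vanishes in degrees up to $q+1$. So for such sheaves the restriction from $X$ to $U$ is bijective on $H^q$ and injective on $H^{q+1}$. The lemma follows.
\end{proof}

\subsection{Weak Fano manifolds}\label{sec_fano}

Let $X$ be weak Fano. By Kodaira's lemma there is an effective $\Q$-divisor $\Delta$ such that $(X,\Delta)$ is klt and $-(K_X+\Delta)$ is ample. We will use the following properties.
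\begin{itemize}
\item[(1)] The closed cone of curves of $X$ is spanned by finitely many classes of rational curves. For each extremal ray $R$ there is a morphism to a projective variety which contracts exactly the curves with class in $R$ \cite[Thm~3.7]{km}.
\item[(2)] Every nef line bundle on $X$ has a globally generated positive power \cite[Thm~3.3]{km}.
\item[(3)] By the Kawamata--Viehweg theorem, numerically trivial line bundles on $X$ have no higher cohomology. Hence $\chi(\ccO_X)=1$ and $H^0(X,\Omega^j_X)=0$ for $j>0$. Moreover every numerically trivial line bundle has a non-zero section, so it is trivial.
\item[(4)] A general fibre of a morphism from $X$ with connected fibres of positive dimension is weak Fano. This follows by adjunction.
\end{itemize}

\section{The Bott connection near the singular locus}\label{sec_bott}

In this section $X$ is an arbitrary projective manifold.

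\subsection{Boundedness}

Fix a hermitian metric on $X$.

\begin{prop}\label{prop_bounded}
For every compact set $K\subset M_i$ there is a constant $C$ such that
\[
|\alpha_i(v)|\le C\,\|v\|\qquad\text{for all } x\in K\cap U \text{ and } v\in F_x .
\]
\end{prop}

\begin{proof}
Consider the graph of $\alpha_i$ inside the total space of $TM_i\oplus\ccO$:
\[
\ccG:=\bigl\{(x,v,\tau)\mid x\in M_i\cap U,\ v\in F_x,\ \tau=\alpha_i(v)\bigr\}.
\]
Its Zariski closure $\overline{\ccG}$ is irreducible of dimension $n+r$. Let
\[
\Sigma:=\overline{\ccG}\cap\{v=0,\ \tau=1\}.
\]
Locally $\Sigma$ is cut out in $\overline{\ccG}$ by $n+1$ equations. So if it is not empty, then $\dim\Sigma\ge r-1$. On the other hand, $\overline{\ccG}$ coincides with $\ccG$ over $U$ and $\alpha_i(0)=0$. Therefore the projection to $X$ maps $\Sigma$ injectively into $S$. By ($\star$) we conclude that $\Sigma=\emptyset$.

Now suppose that there is no such constant $C$. Then we find $x_k\in K\cap U$ and $v_k\in F_{x_k}$ with $\alpha_i(v_k)=1$ and $\|v_k\|\to0$. A subsequence of $(x_k,v_k,1)$ converges to a point of $\Sigma$, a contradiction.
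\end{proof}

This dimension count is a geometric form of the generalised principal ideal theorem of Eisenbud, Huneke and Ulrich \cite{ehu}.

\subsection{Vanishing on subvarieties}

Now we can prove Theorem~\ref{thm_vanishing}.

\begin{proof}
Since $W\not\subset S$, the assignment $x\mapsto F_x$ is a rational map from $W$ to the Grassmann bundle of $r$-planes in $TX$. Let $\rho\colon\widetilde W\to W\subset X$ be a resolution of singularities on which this map becomes a morphism. We get a subbundle $\widetilde F\subset\rho^*TX$ equal to $\rho^*F$ over $U$. Let $\widetilde N^*\subset\rho^*\Omega^1_X$ be its annihilator.

If $v$ is a local section of $\widetilde F$ over $\rho^{-1}(M_i)$, then $\alpha_i(v)$ is a rational function. It is locally bounded by Proposition~\ref{prop_bounded}, hence regular. So $\alpha_i$ extends to a linear form on $\widetilde F$ over all of $\rho^{-1}(M_i)$, and \eqref{eq_connection} still holds by continuity. As $\widetilde F$ is a subbundle, after refining the cover of $\widetilde W$ we can extend these forms to sections $\beta_i$ of $\rho^*\Omega^1_X$. The sections
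\[
\rho^*\Bigl(\frac{\ud g_{ij}}{g_{ij}}\Bigr)-\beta_i+\beta_j
\]
of $\rho^*\Omega^1_X$ form a cocycle with values in $\widetilde N^*$. Let $a\in H^1(\widetilde W,\widetilde N^*)$ be its class. The natural map
\[
\delta\colon\widetilde N^*\subset\rho^*\Omega^1_X\longrightarrow\Omega^1_{\widetilde W}
\]
sends $a$ to $\rho^*c$. Hence $\bigwedge^w\delta$ sends $a^w$ to $\rho^*c^w$.

At a general point the image of $\delta$ annihilates the non-zero space $T_xW\cap F_x$. So $\delta$ has rank less than $w$ and $\bigwedge^w\delta=0$. Therefore $\rho^*c^w=0$ in $H^w(\widetilde W,\Omega^w_{\widetilde W})$, which means $L^w\cdot W=0$.
\end{proof}

\section{Rational curves and the normal line bundle}\label{sec_curves}

The goal of this section is the following statement.

\begin{theo}\label{thm_nef}
If $X$ is weak Fano and $F$ satisfies $(\star)$, then $L$ is nef.
\end{theo}

We need two lemmas. The first one will let us move a rational curve away from $S$, and the second one will then move it along the leaves.

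\subsection{Subvarieties on which $L$ is negative}

\begin{lem}\label{lem_small}
Let $W\subset X$ be an irreducible closed subvariety covered by rational curves. If $L^{-1}|_W$ is ample, then $\dim W\le q-1$.
\end{lem}

\begin{proof}
Let $w=\dim W$. We have $L^w\cdot W\ne0$, so $w\le q$ by Lemma~\ref{lem_classical}(i).

Suppose $w=q$ and let $\rho\colon\widetilde W\to W$ be a resolution. By Lemma~\ref{lem_classical}(ii) the non-zero class $\rho^*c^q$ is in the image of the map induced on $H^q$ by
\[
\rho^*L^{-1}\longrightarrow\rho^*\Omega^q_X\longrightarrow K_{\widetilde W}.
\]
So this composition is a non-zero section of $K_{\widetilde W}\otimes\rho^*L$. But through a general point of $\widetilde W$ there passes a free rational curve. On such a curve $K_{\widetilde W}$ has negative degree and $\rho^*L$ has non-positive degree. Thus the section vanishes at a general point, a contradiction.
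\end{proof}

\subsection{Deformations along the leaves}

Deformations of a map along a foliation were introduced by Miyaoka \cite{miyaoka}. We describe them using the graph of the foliation, as Bogomolov and McQuillan do in \cite{bm}.

\begin{lem}\label{lem_deform}
Let $f\colon\P^1\to U$ be a morphism. There is a germ of an analytic subset $H\subset\Hom(\P^1,X)$ at $f$ with
\[
\dim H\ge r+\deg f^*F,
\]
such that for every $z\in\P^1$ the map $h\mapsto h(z)$ sends $H$ into the plaque through $f(z)$.
\end{lem}

\begin{proof}
Let $\Gamma\subset\P^1\times X$ be the graph of $f$. Near a point of $\Gamma$ choose a submersion $g$ defining $F$ and consider the submanifold
\[
\{(z,x)\mid g(x)=g(f(z))\}.
\]
Its germ does not depend on $g$. So these germs glue to a locally closed submanifold $\Lambda\subset\P^1\times X$ of dimension $r+1$ containing $\Gamma$. The normal bundle of $\Gamma$ in $\Lambda$ is $f^*F$.

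The deformations of a compact submanifold with normal bundle $E$ form an analytic space of dimension at least $h^0(E)-h^1(E)$ (see \cite{namba}). For $\Gamma\subset\Lambda$ this number is $r+\deg f^*F$. Small deformations of $\Gamma$ are again graphs, and we let $H$ be the set of the corresponding maps.
\end{proof}

\subsection{Proof of nefness}

Now we prove Theorem~\ref{thm_nef}.

\begin{proof}
\emph{Step 0 -- notation.}
Suppose $L$ is not nef. By \S\ref{sec_fano}(1) it is negative on an extremal ray $R$. Let $\varphi$ be the contraction of $R$. On every fibre of $\varphi$ the bundle $L^{-1}$ is numerically a positive multiple of an ample bundle, so it is ample there.

Among the rational curves with class in $R$ choose a curve $C$ of the smallest degree with respect to some ample divisor. Let $V$ be an irreducible component of $\Hom(\P^1,X)$ containing the normalisation of $C$. It is invariant under the automorphisms of $\P^1$. By the minimality of $C$, every $f\in V$ is birational onto its image. By \cite[Thm~II.1.2]{kollar},
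\begin{equation}\label{eq_dimV}
\dim V\ge n-K_X\cdot C\ge n .
\end{equation}

We will use Mori's bend and break in the following form \cite[Prop.~3.2]{debarre}: if the maps with the same values at $0$ and $\infty$ as $f$ form a set of dimension at least $2$ at $f$, then $f_*\P^1$ is numerically equivalent to a reducible or non-reduced sum of rational curves. For $f\in V$ this is impossible, since $R$ is extremal and $C$ is minimal. Thus for $f\in V$ with $f(0)\ne f(\infty)$ we have
\begin{equation}\label{eq_bb}
\dim_f\{h\in\Hom(\P^1,X)\mid h(0)=f(0),\ h(\infty)=f(\infty)\}\le1 .
\end{equation}
The set in \eqref{eq_bb} is invariant under the rescalings $z\mapsto\lambda z$. Hence near $f$ it consists only of the maps $z\mapsto f(\lambda z)$ with $\lambda$ close to $1$.

\medskip
\emph{Step 1 -- a general curve of the family avoids $S$.}
For $x\in X$ let $V'$ be an irreducible component of $\{f\in V\mid f(0)=x\}$. It is invariant under the automorphisms of $\P^1$ fixing $0$, so a general $f\in V'$ has $f(\infty)\ne x$. Let $W$ be the closure of the union of the curves of $V'$. It lies in a fibre of $\varphi$, so $\dim W\le q-1$ by Lemma~\ref{lem_small}. By \eqref{eq_bb}, applied to the map $V'\to W$, $f\mapsto f(\infty)$, we get $\dim V'\le q$.

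The same holds with any $z\in\P^1$ in place of $0$. Therefore
\[
\dim\{(f,z)\in V\times\P^1\mid f(z)\in S\}\le 1+\dim S+q\le n-1 .
\]
Comparing with \eqref{eq_dimV}, we see that $f(\P^1)\subset U$ for a general $f\in V$.

\medskip
\emph{Step 2 -- choice of the curve.}
Let $E\subset X$ be the closure of the union of all the curves of $V$. It is irreducible, and not contained in $S$ by Step~1. For $y\in E$ let $\Phi_y$ be the fibre of $\varphi|_E$ through $y$. Choose a dense open subset $E_0\subset E\cap U$ such that for all $y\in E_0$ the fibre $\Phi_y$ is smooth at $y$ and
\[
k:=\dim\bigl(T_y\Phi_y\cap F_y\bigr)
\]
does not depend on $y$.

Fix a general $f\in V$. Then $f$ lies on no other component of $\Hom(\P^1,X)$, its image is contained in $U$, and $x:=f(0)$ and $y:=f(\infty)$ are distinct points of $E_0$. The curve $f(\P^1)$ is not tangent to $F$, since otherwise Theorem~\ref{thm_vanishing} would give $L\cdot C=0$.

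\medskip
\emph{Step 3 -- the number $k$ is positive.}
We have
\[
\deg f^*F=-K_X\cdot C-L\cdot C\ge1 .
\]
So the germ $H$ of Lemma~\ref{lem_deform} has dimension at least $r+1$, and $H\subset V$ by the choice of $f$. The evaluation at $0$ maps $H$ into a plaque, which has dimension $r$. Hence there is an irreducible germ of a curve $H_0\subset H$ through $f$ such that $h(0)=x$ for all $h\in H_0$.

Suppose that also $h(\infty)$ is constant on $H_0$. Then by Step~0 the germ $H_0$ consists of the maps $z\mapsto f(\lambda z)$. So $f(\lambda z)$ is in the plaque through $f(z)$ for all $\lambda$ close to $1$. This means that $f(\P^1)$ is tangent to $F$, contrary to Step~2.

Thus the points $h(\infty)$ for $h\in H_0$ trace a curve through $y$. This curve lies in the plaque through $y$. It also lies in $\Phi_y$, because $h(\infty)\in E$ and $\varphi(h(\infty))=\varphi(x)=\varphi(y)$. Its tangent cone at $y$ is contained in $T_y\Phi_y\cap F_y$, so $k\ge1$.

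\medskip
\emph{Step 4 -- conclusion.}
Let $W$ be the irreducible component of $\Phi_y$ through $y$. It is not contained in $S$, and its tangent spaces meet $F$ non-trivially along the dense open subset $W\cap E_0$. Theorem~\ref{thm_vanishing} gives $L^{\dim W}\cdot W=0$. This contradicts the ampleness of $L^{-1}|_W$.
\end{proof}

Although the curve in Step~2 avoids $S$, the variety $W$ in Step~4 need not. This is where Proposition~\ref{prop_bounded} is essential.

\section{The fibration}\label{sec_fibration}

In this section $X$ is weak Fano and we prove Theorem~\ref{thm_main}.

\subsection{General leaves are algebraic}

The first argument follows \cite{druel} and \cite[\S2.3]{dppt}.

\begin{prop}\label{prop_algebraic}
There is a surjective morphism $\psi\colon X\to B$ with connected fibres such that $\dim B=q$ and a general fibre of $\psi$ is tangent to $F$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm_nef} and \S\ref{sec_fano}(2), a positive power of $L$ is the pull-back of an ample bundle under a surjective morphism $\psi\colon X\to B$ with connected fibres. Lemma~\ref{lem_classical}(i) gives $b:=\dim B\le q$.

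A general fibre $G$ is weak Fano, so $L|_G$ is trivial (see \S\ref{sec_fano}(3) and (4)). Thus $\eta$ gives a non-zero section of $\Omega^q_X|_G$. The conormal bundle of $G$ is $\ccO_G^{b}$, so $\Omega^q_X|_G$ has a filtration with quotients
\[
\Omega^j_G\otimes{\textstyle\bigwedge^{q-j}}\ccO_G^{b},\qquad 0\le j\le q .
\]
For $j>0$ these have no non-zero sections. Hence $\eta|_G$ is a section of the $q$-th exterior power of the conormal bundle of $G$. It follows that $b=q$ and $F=TG$ along $G\cap U$.
\end{proof}

The morphism $\psi$ may have fibres of dimension greater than $r$, so it need not be the one we are looking for.

\subsection{The space of leaves}

Let $T$ be the normalisation of the closure, in the Chow variety of $X$, of the set of general fibres of $\psi$. It is a projective variety of dimension $q$. For $t\in T$ let $G_t\subset X$ be the support of the corresponding cycle. It has pure dimension $r$. The set
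\[
Z:=\{(t,x)\in T\times X\mid x\in G_t\}
\]
is the closure of the family of general fibres, and $Z\to X$ is birational.

\begin{lem}\label{lem_irreducible}
For every $t\in T$ the set $G_t$ is irreducible and $G_t\cap U$ is a leaf of $F$.
\end{lem}

\begin{proof}
Choose a holomorphic map $s\mapsto t(s)$ from a disc $D$ to $T$ with $t(0)=t$, such that $G_{t(s)}$ is a general fibre of $\psi$ for $s\ne0$. Let $Z_D\subset D\times X$ be the closure of the family of these fibres. It has pure dimension $r+1$ and its fibre over $0$ is $G_t$.

For $s\ne0$ the set $G_{t(s)}\cap U$ is a union of plaques. Passing to the limit, so is $G_t\cap U$. Since it has dimension $r$, it is smooth. Therefore distinct components of $G_t$ can meet only in $S$.

Embed $X$ in a projective space and let $P$ be a general linear subspace of codimension $r-1$. By ($\star$) it is disjoint from $S$, and it meets every component of $G_t$ in a curve. If $G_t$ were reducible, then $G_t\cap P$ would be disconnected. However, every component of $Z_D\cap(D\times P)$ has dimension at least $2$, so none of them lies over $0$. Hence $G_t\cap P$ is the limit of the sets $G_{t(s)}\cap P$. These are connected, being sections of an irreducible $r$-fold by $r-1$ hyperplanes. So $G_t\cap P$ is connected too.

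Thus $G_t$ is irreducible. Then $G_t\cap U$ is non-empty and connected, so it is a single leaf.
\end{proof}

\begin{prop}\label{prop_morphism}
The variety $Z$ is the graph of a morphism $\pi\colon X\to T$. In particular, the fibres of $\pi$ are the sets $G_t$.
\end{prop}

\begin{proof}
Let $x\in U$. If $x\in G_t$, then $G_t$ is the closure of the leaf through $x$, and the multiplicity of the cycle is determined by its degree. So there are only finitely many such $t$. By Zariski's main theorem $Z\to X$ is an isomorphism over $U$, and we get a rational map $\pi\colon X\dashrightarrow T$ regular on $U$.

Choose a finite morphism $T\to\P^q$. The composition $X\dashrightarrow\P^q$ is given by $q+1$ sections of a line bundle, with no common divisorial zeroes. Their common zero set is the indeterminacy locus, so it is contained in $S$. If it were non-empty, it would have codimension at most $q+1$, contrary to ($\star$). So the composition is a morphism. Since $T\to\P^q$ is finite and $X$ is normal, $\pi$ is a morphism as well.
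\end{proof}

\subsection{Smoothness of the base}

Let $t\in T$ and $x\in G_t\cap U$. Choose a submersion $g\colon(X,x)\to(\C^q,0)$ defining $F$. As $\pi$ is constant on plaques, we have $\pi=p_t\circ g$ for a germ
\[
p_t\colon(\C^q,0)\longrightarrow(T,t).
\]
This germ is finite, because $\dim G_t=r$. Up to a change of coordinates in $\C^q$, it depends neither on $g$ nor on $x$. Indeed, it is locally constant along the connected set $G_t\cap U$.

\begin{lem}\label{lem_galois}
If $p_t$ is the quotient by a finite group $\Gamma$ acting faithfully on $(\C^q,0)$, then $\Gamma$ is trivial.
\end{lem}

\begin{proof}
Represent $p_t$ as $D\to D/\Gamma=T_1$, where $T_1$ is an analytic neighbourhood of $t$, and let $X_1:=\pi^{-1}(T_1)$. Let $X'$ be the normalisation of the union of those components of $X_1\times_{T_1}D$ which dominate $X_1$. Then $\Gamma$ acts on $X'$ with quotient $X_1$.

The normalisation of $D\times_{T_1}D$ is a disjoint union of copies of $D$ indexed by $\Gamma$. Since $\pi=p_t\circ g$ near every point of $G_t\cap U$, the cover $X'\to X_1$ is unramified near these points. By purity its branch locus is a divisor or empty. A divisor which meets $G_t$ meets it in dimension at least $r-1$, and such a set cannot be contained in $S$. So after shrinking $T_1$ the cover is unramified. Thus $X'$ is smooth and $\Gamma$ acts on it freely.

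The map $X'\to D$ is a proper equidimensional map of manifolds, hence flat. Its general fibre is a general fibre of $\psi$, which is weak Fano. Therefore the scheme-theoretic fibre $G'$ over $0$ satisfies $\chi(\ccO_{G'})=1$. The group $\Gamma$ acts freely on the projective scheme $G'$. The Euler characteristic of the structure sheaf is multiplicative in finite \'etale covers \cite[Ex.~18.3.9]{fulton}, so the order of $\Gamma$ divides $1$.
\end{proof}

\begin{prop}\label{prop_smooth}
Every $p_t$ is an isomorphism.
\end{prop}

\begin{proof}
Suppose that a representative of $p_t$ ramifies along a divisor, and let $u$ be a general point of this divisor. Since $T$ is normal, $t':=p_t(u)$ is a smooth point of $T$. In suitable coordinates the germ of $p_t$ at $u$ is
\[
(u_1,u_2,\dots,u_q)\longmapsto(u_1^m,u_2,\dots,u_q),\qquad m>1 .
\]
This germ is $p_{t'}$, so we contradict Lemma~\ref{lem_galois}.

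Thus a representative $D\to T_1$ of $p_t$ is \'etale in codimension one. Then so is the first projection from the normalisation of $D\times_{T_1}D$ to $D$. By purity this projection is \'etale, so it is a trivial cover near $0$. Its sheets are the graphs of $\deg p_t$ automorphisms of $(\C^q,0)$ over $T$. Hence $p_t$ is the quotient by a finite group, and Lemma~\ref{lem_galois} applies again.
\end{proof}

Now we can conclude the proofs of Theorem~\ref{thm_main} and Corollary~\ref{cor_gap}.

\begin{proof}
By Proposition~\ref{prop_smooth} the variety $T$ is smooth and $\pi|_U$ is a submersion with relative tangent bundle $F$. The sheaves $F$ and $\ker\uD\pi$ are both saturated, so they are equal. Where $\pi$ is a submersion, $\ker \uD\pi$ is a subbundle. So $S$ is exactly the critical set, which proves (i).

The morphism $\pi$ is equidimensional between smooth varieties, so it is flat and its fibres are local complete intersections. They are irreducible by Lemma~\ref{lem_irreducible}. They are smooth outside $S$, which has codimension at least $2$ in each fibre. By Serre's criterion they are reduced and normal, which proves (ii).

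For the corollary, let $F$ be any foliation with $S\ne\emptyset$. If ($\star$) fails, then $\dim S\ge r-1$. Otherwise $S$ is the locus where the $q\times n$ matrix $\uD\pi$ drops rank. So $\codim S\le n-q+1$, that is $\dim S\ge q-1$.
\end{proof}

\section{Some comments}\label{sec_comments}

\subsection{Discussion of assumptions}\label{sec_assumptions}

Some positivity of $X$ is necessary in Theorem~\ref{thm_main}, as a general linear foliation on an abelian variety shows. The bound on the singular locus is optimal:

\begin{ex}
A general diagonal vector field on $\P^{q+1}$ has $q+2$ zeroes and its general orbit is not algebraic. Pull back its foliation by a linear projection $\P^{q+r}\dashrightarrow\P^{q+1}$. The result has rank $r$, its general leaf is not algebraic, and its singular locus is a union of $q+2$ linear spaces of dimension $r-1$.
\end{ex}

The other value in Corollary~\ref{cor_gap} is attained as well:

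\begin{ex}
Let $r>q$ and let $X\subset\P^q\times\P^{r+1}$ be a general divisor of bidegree $(1,2)$. It is a Fano manifold and $X\to\P^q$ is a quadric fibration. The singular locus of the corresponding foliation consists of the singular points of the fibres, and it has dimension $q-1\le r-2$.
\end{ex}

\subsection{Poisson structures}

Bondal's conjecture predicts that for a Poisson structure on a Fano manifold $X$, and for $2k<\dim X$, the locus $D_{2k}$ where the rank is at most $2k$ has dimension at least $2k+1$ (see \cite{dppt}). In \cite{dppt}, Theorem~\ref{thm_dppt} treats Poisson structures of corank one whose symplectic foliation has a small singular locus. Theorem~\ref{thm_main} gives the same step in any corank.

\begin{cor}
Let $\sigma$ be a Poisson structure of generic rank $2m$ on a Fano manifold of dimension $n$, with $4\le 2m<n$. Let $F$ be the saturation of the image of $\sigma\colon\Omega^1_X\to TX$. If $\dim\Sing F\le 2m-2$, then $\dim D_{2m-4}\ge n-3$.
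\end{cor}

\begin{proof}
A general fibre $G$ of the morphism $\pi$ from Theorem~\ref{thm_main} is a Fano manifold of dimension $2m$, and $\sigma$ restricts to a generically symplectic Poisson structure on it. Gualtieri and Pym \cite{gp} proved that for such a structure the locus of rank at most $2m-4$ has dimension at least $2m-3$. Varying $G$ we get $\dim D_{2m-4}\ge 2m-3+(n-2m)$.
\end{proof}

\end{document}
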